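\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cc}{C_{\mathrm{c}}^\infty}
\DeclareMathOperator{\Res}{Res}

\title[A converse to Price's law]{A converse to Price's law: rigidity of low energy scattering without logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

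\begin{document}

\begin{abstract}
Work of Hintz, Vasy, and Sussman gives a full low-energy expansion of the outgoing resolvent on asymptotically flat spaces. In odd dimensions, late-time tails come from the logarithmic terms in this expansion, and these are subject to many cancellations. We determine when they all cancel. A self-adjoint stationary wave operator in three space dimensions, with coefficients admitting expansions in $1/r$, has no tails if and only if it is gauge equivalent to the flat wave operator to infinite order at infinity. The same holds in every odd dimension $d\geq5$ for perturbations of size $O(r^{-(d+1)/2})$. For potentials on $\bbR^3$ we obtain the sharp quantitative statement: a potential of exact order $r^{-\alpha}$, with arbitrary angular dependence, has a local decay rate between $t^{-\alpha}$ and $t^{-2\alpha}$, and every integer exponent in this range occurs.
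\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is waves that leave no tail. A free wave on $\bbR^{1+3}$ with compactly supported data leaves every bounded region in finite time. Now add a real potential $V$, with no bound states and no resonance at zero energy. In bounded regions, one sees
\begin{itemize}
\item $O(t^{-\infty})$ decay if $V$ is Schwartz, and
\item a tail of size $t^{-\alpha}$ if $V=r^{-\alpha}$ for large $r$, where $\alpha>2$.
\end{itemize}
It is tempting to conclude that waves decay exactly as fast as the potential does. This is false. If $V=\partial_1\partial_2 r^{-1}$ for large $r$, then $V$ has size $r^{-3}$, but there is no $t^{-3}$ tail. In fact there is no tail at all to first order in $V$. One can try to cancel the second-order tail by adding to $V$ a faster decaying term, then to cancel the third-order tail, and so on. A new function on the sphere is available at each step. For a single partial wave the procedure can succeed: on $\bbR^5$, a radial potential equal to $2(r+1)^{-2}-2r^{-2}$ for large $r$ merely translates the centrifugal barrier seen by s-waves, and these have no polynomial tail. Can it succeed for all waves at once? The same question arises for metrics, where there is even more freedom.

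Polynomial tails on asymptotically flat spacetimes go by the name of \emph{Price's law} \cite{Price}. In three space dimensions, Tataru \cite{Tataru} proved the $t^{-3}$ upper bound, and Angelopoulos--Aretakis--Gajic \cite{AAG} and Hintz \cite{Hintz} found the leading term. Morgan \cite{Morgan} and Morgan--Wunsch \cite{MW} showed that flatter spacetimes have faster decay. Luk--Oh \cite{LO} expressed the tail, in all odd dimensions, in terms of higher radiation fields. A lower bound requires knowing that some coefficient is nonzero, and this has been checked case by case.

Often the expected coefficient is zero. Ching--Leung--Suen--Young \cite{CLSY} found radial potentials for which the first-order tail vanishes, and Bizo\'n--Chmaj--Rostworowski \cite{BCR} computed the second-order tail in those cases. Higher-dimensional Schwarzschild spacetimes exhibit this cancellation, and a further one occurs for particular Reissner--Nordstr\"om parameters \cite{LO}. Outside of spherical symmetry, Poisson \cite{Poisson} found that no multipole moment of a stationary vacuum field, other than its mass, contributes to the tail at first order.

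Tails can be read off from the behavior of the resolvent at low energy. Building on Vasy \cite{VasyLA,VasyLow} and Hintz \cite{Hintz}, Sussman \cite{Sussman} proved that the resolvent has a full expansion in powers of the frequency $\sigma$ and of $\log\sigma$. He attributes rapid decay, in the cases where it is known, to an ``algebraic conspiracy'' which keeps the logarithms from appearing. Here we classify these conspiracies. It turns out that the known cases are the only ones.

\subsection{Main results}

Let $d\geq 3$ be odd, and let $X^\circ$ be a $d$-manifold with one Euclidean end. We consider stationary, formally self-adjoint wave operators $P$ on $\bbR_t\times X^\circ$. They may involve a Lorentzian metric, an electromagnetic potential, and a scalar potential. The coefficients have expansions in powers of $1/r$. Apart from a spherically symmetric mass term $\frakm/r$, they differ from those of the flat operator $\square$ by $O(r^{-(d+1)/2})$, and the scalar potential is $O(r^{-3})$. We assume that there is no bound state or resonance at zero energy. We call such operators \emph{admissible}; see \S\ref{sec:setup} for the precise definition.

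Let $R(\sigma)$ be the outgoing resolvent. Define
\begin{equation}\label{eq:kappa}
\kappa=\kappa(P)\in\{1,2,\dots\}\cup\{\infty\}
\end{equation}
to be the least $k$ such that, for some $f\in\Cc(X^\circ)$, the expansion of $R(\sigma)f$ in $C^\infty(X^\circ)$ as $\sigma\to0^+$ contains a nonzero term $\sigma^k(\log\sigma)^p$ with $p\geq1$. A \emph{gauge transformation} $T$ is a stationary change of coordinates followed by multiplication by a nonvanishing function of $x$, both tending to the identity at infinity.

\begin{theorem}\label{thm:main}
For an admissible operator $P$, the following are equivalent.
\begin{enumerate}[label=(\Roman*)]
\item For every $f\in\Cc(X^\circ)$, the function $\sigma\mapsto R(\sigma)f\in C^\infty(X^\circ)$ extends smoothly across $\sigma=0$.
\item There are no logarithmic terms: $\kappa(P)=\infty$.
\item $\frakm=0$, and there is a gauge transformation $T$ such that $T^*PT-\square$ has Schwartz coefficients in the end.
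\end{enumerate}
\end{theorem}

The substance is that (II) implies (III). We record it in the time domain, and for Schr\"odinger operators.

\begin{corollary}\label{cor:time}
Let $P$ be admissible. Suppose that, for each $f\in\Cc(\bbR\times X^\circ)$, the forward solution of $Pu=f$ is $O(t^{-\infty})$ in $L^2_{\mathrm{loc}}(X^\circ)$. Then {\rm(III)} holds. In particular, the spacetime is conformally flat to infinite order at infinity.
\end{corollary}

\begin{corollary}\label{cor:schr}
Suppose that $P=\partial_t^2+\triangle_g+V$, acting on half-densities, is admissible. Then $\kappa(P)=\infty$ if and only if $V$ is Schwartz and, in suitable coordinates, $g$ is Euclidean modulo Schwartz terms.
\end{corollary}

For potentials on $\bbR^3$, we can say exactly how far the cancellations can go.

\begin{theorem}\label{thm:sharp}
Let $\alpha\geq3$ be an integer. Let $V\in C^\infty(\bbR^3;\bbR)$ be a classical symbol of order $-\alpha$ with nonzero leading term, such that $H=\triangle+V$ has no bound state or resonance at zero energy. Then $P=\partial_t^2+H$ satisfies
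\begin{equation}
\alpha\leq\kappa(P)+1\leq2\alpha,
\end{equation}
and each integer in this range is attained by some such $V$ with $H\geq0$.

If $H\geq0$ and $f\in\Cc(\bbR^3)$, then $H^{-1/2}\sin(tH^{1/2})f$ is locally $O(t^{-\kappa-1}(\log t)^C)$ for some $C$. For some $f$ it is not locally $o(t^{-\kappa-1})$.
\end{theorem}

Thus, local decay at the rate $o(t^{-2\alpha})$ forces the $r^{-\alpha}$ term of $V$ to vanish, and no weaker power of $t$ does so.

\begin{remark*}
When $d=3$, our decay assumptions are those of \cite{Sussman}. When $d\geq5$ they are more restrictive, though they allow the usual gravitational fall-off $r^{2-d}$. We do not know whether Theorem~\ref{thm:main} holds for more slowly decaying perturbations in those dimensions. Nor do we obtain, for metrics, a bound on $\kappa$ as explicit as the one in Theorem~\ref{thm:sharp}. In even dimensions, free waves already have tails.
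\end{remark*}

\begin{remark*}
Theorem~\ref{thm:main} can be regarded as the solution of an asymptotic form of Hadamard's problem on Huygens' principle \cite{Gunther}. The local conditions used for that problem are not available here, since a compactly supported perturbation is free to violate them. The theorem also differs from inverse results such as that of Joshi--S\'a Barreto \cite{JSB}, who recover the expansion of a metric from the scattering matrix. There, each new term is recovered by inverting a linear map. The corresponding linear map here has an infinite-dimensional kernel at every order.
\end{remark*}

\subsection{Method of proof and outline}

In \S\ref{sec:setup} we recall Sussman's theorem, which is our only input from microlocal analysis. The rest of the argument is organized as follows.
\begin{itemize}
\item In \S\ref{sec:tf} we study the transitional regime $r\sim1/\sigma$. Each term in the expansion there either is a polynomial in $\sigma$ and $1/r$ or produces a logarithm, and a residue decides which. This is a frequency-space relative of the criterion in \cite{LO}, and of the trivial monodromy condition of Duistermaat--Gr\"unbaum \cite{DG}.
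\item In \S\ref{sec:Born} we convert these polynomials into waves supported in thin shells. It follows that a wave sent in from infinity produces no \emph{precursor}, meaning radiation which comes out before any signal passing through the origin could. This gives an identity between a first and a second Born term. It involves only the region $r>|t|$.
\item In \S\ref{sec:grazing} we test the identity on two nearly parallel plane waves. The second Born term converges to the integral of a square, which the first Born term cannot match. It follows that a ray transform of the leading part of $P-\square$ vanishes.
\end{itemize}
In \S\ref{sec:proof} we remove this leading part by a gauge transformation and iterate, proving Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proven in \S\ref{sec:R3}, using only s-waves and p-waves. Appendix~\ref{sec:ray} concerns the ray transform, Appendix~\ref{sec:positivity} contains an inequality needed in \S\ref{sec:R3}, and Appendix~\ref{sec:notation} lists notation.

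\subsection{The underlying mechanism}

We first explain why a linear argument cannot work. On $\bbR^3$, the first Born correction to the fundamental solution at $(t,x,y)$ is $-1/8\pi$ times the mean of $V$ over the ellipsoid $\{z:|x-z|+|z-y|=t\}$, taken with respect to its equilibrium measure. The Newtonian potential of this measure is constant inside the ellipsoid. So, once the ellipsoid encloses the origin, every derivative of $1/r$ has mean zero. Such potentials are also counterexamples to the support theorem for the Radon transform when rapid decay is not assumed \cite{Helgason}.

The second Born term has no sign in general. However, consider scattering between two directions a distance $2\varepsilon$ apart, with the time advance chosen so that only the half-space $x_1>1$ takes part. Suppose the directions tend to $e_2$. As $\varepsilon\to0$, the first and second Born terms behave like
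\begin{equation}
\frac{1}{2\varepsilon}\int_{x_1=1}V\dd x_2\dd x_3
\qquad\text{and}\qquad
\frac14\int_{x_1>1}\Big|\int V\dd x_2\Big|^2\dd x_1\dd x_3,
\end{equation}
respectively. The first formula is exact. The two carry different powers of $\varepsilon$, so no correction to $V$ can make the first cancel the second. The second is a square. For metrics the powers change, but their parities still differ. The use of causality together with positivity near the forward direction is familiar from $S$-matrix theory \cite{Martin}.

\section{Setup and the admissible operators}\label{sec:setup}

Let $X$ be a compact connected manifold-with-boundary of odd dimension $d\geq3$. We assume that a neighborhood of $\partial X$ is identified with a neighborhood of the sphere at infinity in the radial compactification of $\bbR^d$. We call this neighborhood the end, and write $x=r\omega$ and $\rho=1/r$ there. Extend $r$ to a positive smooth function on $X^\circ$. Then $\rho^kC^\infty(X)$ is the space of classical symbols of order $-k$. Fix a positive smooth density on $X^\circ$ which equals $|\mathrm{d}x|$ in the end. Laplacians are nonnegative, and $\square=\partial_t^2+\triangle$. We write $x^0=t$ and $D_\mu=-i\partial_\mu$.

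\subsection{Operators}

A second-order differential operator $P$ on $\bbR_t\times X^\circ$ is \emph{admissible} if it has the following properties.
\begin{itemize}
\item It is formally self-adjoint and commutes with $\partial_t$. Its principal symbol is a dual Lorentzian metric for which $\partial_t$ and $\mathrm{d}t$ are timelike.
\item In the end,
\begin{equation}\label{eq:P}
P=\square+\frac{2\frakm}{r}\partial_t^2+D_\mu h^{\mu\nu}D_\nu+A^\mu D_\mu+D_\mu A^\mu+V,
\end{equation}
where $\frakm\in\bbR$, the functions $h^{\mu\nu}=h^{\nu\mu},A^\mu,V\in\rho^{(d+1)/2}C^\infty(X)$ are real, and $V\in\rho^3C^\infty(X)$.
\item With $P(\sigma)=e^{i\sigma t}Pe^{-i\sigma t}$, the equation $P(0)v=0$ has no nonzero solution tending to zero at infinity.
\end{itemize}
When $d=3$, a static and spherically symmetric $1/r$ term in the metric can be put in the form \eqref{eq:P}. One shifts $r$ by a constant and multiplies $P$ on both sides by a function.

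\subsection{The low-energy expansion}

Let $r_*=r+\frakm\log r$. For real $\sigma\neq0$ and $f\in\Cc(X^\circ)$, the equation $P(\sigma)u=f$ has a unique solution of the form
\begin{equation}\label{eq:amplitude}
u=R(\sigma)f=e^{i\sigma r_*}r^{-(d-1)/2}a,\qquad a\in C^\infty(X).
\end{equation}
It is the limit of the $L^2$ solutions for $\operatorname{Im}\sigma>0$. This is the limiting absorption principle; see \cite{VasyLA} and \cite[\S\S2--3]{Sussman}. We call $a$ the \emph{amplitude}, and we allow $f$ to depend polynomially on $\sigma$.

Let $X^+_{\mathrm{res}}$ be the blow-up of $[0,\infty)_\sigma\times X$ at its corner. Its faces are zf (where $\sigma\to0$ with $r$ fixed), tf (where $\sigma\to0$ with $\sigma r$ fixed), and bf (where $\sigma r\to\infty$).

\begin{proposition}[{\cite[Theorems 1 and 3]{Sussman}}]\label{prop:Sussman}
The amplitude is polyhomogeneous on $X^+_{\mathrm{res}}$, with integer exponents, and it is smooth at {\rm bf}. As $\sigma\to0^+$, $R(\sigma)f$ converges in $C^\infty(X^\circ)$ to the decaying solution of $P(0)u=f|_{\sigma=0}$. The analogous statements hold for $\sigma<0$.
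\end{proposition}

To match hypotheses, note that $e^{-i\sigma r_*}P(\sigma)e^{i\sigma r_*}$ is a symmetric family of the form treated in \cite[\S2]{Sussman}, up to the sign of $\sigma$ and a change of density by a factor $1+O(\rho^2)$. The index sets constructed there are generated from the indicial roots of the Laplacian by integer shifts. For a Euclidean end, these roots are integers.

We use the proposition in the following form. At tf,
\begin{equation}\label{eq:tfexp}
a\sim\sum_{m\geq m_0}a_m,\qquad a_m=\sigma^m\sum_{p=0}^{p_m}(\log\sigma)^pA_{m,p}(\sigma r,\omega).
\end{equation}
Each $A_{m,p}(z,\omega)$ is smooth in $1/z$ at $z=\infty$. At $z=0$ it is polyhomogeneous and $O(z^{-m}|\log z|^C)$. At the corner $\mathrm{zf}\cap\mathrm{tf}$ there is a joint expansion in terms
\begin{equation}\label{eq:corner}
\sigma^k(\log\sigma)^p\rho^n(\log\rho)^q\,c_{k,p,n,q}(\omega).
\end{equation}
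The terms with $k+n=m$ form the expansion of $a_m$ as $\sigma r\to0$. The terms with given $(k,p)$ form the large-$r$ expansion of the coefficient of $\sigma^k(\log\sigma)^p$ at zf. In particular, no term \eqref{eq:corner} has both $p\geq1$ and $k<\kappa$.

\subsection{Gauge transformations}\label{subsec:gauge}

A gauge transformation is a map, defined near infinity, of the form
\begin{equation}
Tu(t,x)=\beta(x)\,u(t+\xi^0(x),x+\xi(x)),
\end{equation}
where $\xi^0,\dots,\xi^d\in\rho C^\infty(X)$ are real and $\beta\in1+\rho C^\infty(X)$ is complex. We cut off $\xi^\mu$ and $\beta-1$ at a large radius. Then $T$ is globally defined and invertible, and $T^*PT$ is admissible provided that it has the form \eqref{eq:P}.

The operators $T(\sigma)=e^{i\sigma t}Te^{-i\sigma t}$ and their inverses are smooth in $\sigma$. They preserve $\Cc(X^\circ)$ and the form \eqref{eq:amplitude}. So, the resolvent of $T^*PT$ is $T(\sigma)^{-1}R(\sigma)(T(\sigma)^*)^{-1}$, and conditions (I) and (II) are gauge invariant.

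\section{Analysis at $\mathrm{tf}$}\label{sec:tf}

Set $s=2i\sigma$. Let $\calP_m$ be the space of homogeneous polynomials of degree $m$ in $(s,\rho)$ with coefficients in $C^\infty(\bbS^{d-1})$. For large $r$, the amplitude is annihilated by
\begin{equation}
r^2\,r^{(d-1)/2}e^{-i\sigma r_*}P(\sigma)e^{i\sigma r_*}r^{-(d-1)/2}\sim\sum_{j\geq0}\calL_j,
\end{equation}
where $\calL_j$ is homogeneous of degree $j$ in $(s,\rho)$. The leading term is
\begin{equation}
\calL_0=-r^2\partial_r^2-sr^2\partial_r+L,\qquad L=\triangle_{\bbS^{d-1}}+\tfrac14(d-1)(d-3).
\end{equation}
The mass contributes $\frakm s(\rho\partial_\rho+\frac12)-\frac14\frakm^2s^2$. Since $r^2h$, $r^2A$, and $r^3V$ are smooth in $\rho$, we have $\calL_j:\calP_m\to\calP_{m+j}$. The terms of \eqref{eq:tfexp} satisfy
\begin{equation}\label{eq:recursion}
\calL_0a_m=b_m,\qquad b_m=-\sum_{j\geq1}\calL_ja_{m-j}.
\end{equation}

Let $\calY_\mu$ be the space of spherical harmonics of degree $\mu-(d-3)/2$, on which $L=\mu(\mu+1)$. Because $d$ is odd, $\mu$ is an integer. For $y\in C^\infty(\bbS^{d-1})$,
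\begin{equation}\label{eq:triangular}
\calL_0(\rho^ny)=\rho^n(L-n(n+1))y+ns\rho^{n-1}y.
\end{equation}
Hence there is a unique homogeneous polynomial $H_\mu(s,\rho)=\rho^\mu+\cdots$ with $\calL_0(H_\mu Y)=0$ for $Y\in\calY_\mu$. All of its coefficients are real and nonzero. For example, $H_0=1$ and $H_1=\rho-s/2$. The kernel of $\calL_0$ on $\calP_m$ is $\bigoplus_{\mu\leq m}s^{m-\mu}H_\mu\calY_\mu$. We call its elements \emph{free}.

Define a bilinear pairing on polynomials by
\begin{equation}\label{eq:pairing}
[a,b]=\Res_{r=0}\Big(e^{sr}r^{-2}\int_{\bbS^{d-1}}ab\dd\omega\Big).
\end{equation}
Since $e^{sr}r^{-2}\calL_0=-\partial_re^{sr}\partial_r+e^{sr}r^{-2}L$, the operator $\calL_0$ is symmetric for this pairing. Write $a^Y=\int aY\dd\omega$. Note that $[b,H_\mu Y]$ depends only on $b^Y$.

\begin{lemma}\label{lem:dichotomy}
Let $Y\in\calY_\mu$. Suppose that $b_m^Y$ is a homogeneous polynomial of degree $m$ in $(s,\rho)$, possibly zero. Then one of the following holds.
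\begin{enumerate}[label=(\roman*)]
\item $[b_m,H_\mu Y]=0$, and $a_m^Y$ is a polynomial in $s,\rho,\log\sigma$, homogeneous of degree $m$ in $(s,\rho)$. It does not involve $\log\sigma$ if $m<\kappa$ or if $\mu>m$.
\item $[b_m,H_\mu Y]\neq0$, $\mu\leq m$, and $\kappa\leq m+\mu+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homogeneous radial equation has the solutions $H_\mu$ and $H_\mu^-=e^{-sr}H_\mu(-s,\rho)$. Only multiples of $H_\mu$ are smooth in $\rho$ at $\rho=0$.

If $\mu>m$, then \eqref{eq:triangular} shows that there is a unique homogeneous polynomial solution of degree $m$. The pairing vanishes because $\calL_0$ is symmetric. The difference between $a_m^Y$ and this solution is a multiple of $s^{m-\mu}H_\mu$, with a coefficient polynomial in $\log\sigma$. The bound on $A_{m,p}$ at $z=0$ shows that it is zero.

Let $\mu\leq m$. Variation of constants gives a solution which is smooth at $\rho=0$. It is a nonzero constant times
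\[
s^{-2\mu-1}\Big(H_\mu\int_r^\infty H_\mu(-s,\rho)\,b_m^Y\frac{\mathrm{d}r}{r^2}
-H_\mu^-\int_r^\infty e^{sr}H_\mu(s,\rho)\,b_m^Y\frac{\mathrm{d}r}{r^2}\Big).
\]
The first integral is a polynomial in $\rho$. After integrating by parts, the second is $e^{sr}$ times a polynomial in $\rho$, plus $[b_m,H_\mu Y]E$, where $E=\int_r^\infty e^{sy}y^{-1}\dd y$. Therefore
\begin{equation}
a_m^Y=s^m\pi(\rho/s)+s^{m-\mu}\big(c(\log\sigma)H_\mu+c'H_\mu^-E\big).
\end{equation}
Here $\pi$ and $c$ are polynomials, $c(0)=0$, and the constant $c'$ vanishes exactly when the pairing does. The function $E+\log(\sigma r)$ is entire in $\sigma r$. So, the terms of the corner expansion of $a_m^Y$ which involve $\log\sigma$ are those of
\[
s^{m-\mu}\big(c(\log\sigma)H_\mu-c'H_\mu^-\log\sigma\big).
\]

Suppose $c'\neq0$. The coefficient of $\log\sigma$ is then $\sigma^m\phi(\sigma r)$, where $\phi$ is a nonzero solution of the homogeneous equation. The indicial roots at $z=0$ are $-\mu$ and $\mu+1$, so $\phi$ vanishes to order at most $\mu+1$. Hence $\kappa\leq m+\mu+1$.

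Suppose $c'=0$. The bound at $z=0$ gives $\deg\pi\leq m$. If $c\neq0$, then $\kappa\leq m-\mu$.
\end{proof}

We will use three immediate consequences:
\begin{itemize}
\item $a_m=0$ for $m<0$;
\item if $b_m=0$ and $m<\kappa$, then $a_m$ is free;
\item if $b_m\in\calP_m$ and $2m+1<\kappa$, then $a_m\in\calP_m$.
\end{itemize}
In particular, if $\kappa=\infty$, then $a_m\in\calP_m$ for every $m$. Next we show that the first term can be prescribed.

\begin{lemma}\label{lem:multipole}
Let $\mu<\kappa$ and $Y\in\calY_\mu$. There is a forcing $f_Y\in\Cc(X^\circ)[\sigma]$ whose amplitude satisfies $a_m=0$ for $m<\mu$ and $a_\mu=H_\mu Y$.
\end{lemma}

\begin{proof}
On $\bbR^d\setminus\{0\}$, the Laplacian is invertible between H\"older spaces with homogeneous non-integer weights. Relative to these spaces, $P(0)-\triangle$ is small when cut off to large $r$. A Neumann series therefore gives a solution of $P(0)v=0$, for large $r$, with
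\[
r^{(d-1)/2}v=\rho^\mu Y+O(\rho^{\mu+1/2}).
\]
Let $f=P(0)(\chi v)$, where $\chi$ cuts off to large $r$. By Proposition~\ref{prop:Sussman}, its amplitude at $\sigma=0$ is $r^{(d-1)/2}\chi v$.

We now argue by induction on $\mu$. The first nonzero $a_m$ has $m\leq\mu$ and is free. Its summands $s^{m-\mu'}H_{\mu'}Y'$ with $\mu'<m$ can be removed by subtracting $s^{m-\mu'}f_{Y'}$ from $f$. This does not change the amplitude at $\sigma=0$. The remaining summand $H_mY'$ is determined by the amplitude at $\sigma=0$. It vanishes if $m<\mu$, and it equals $H_\mu Y$ if $m=\mu$. We repeat this until $m=\mu$.
\end{proof}

\begin{lemma}\label{lem:mass}
If $\kappa=\infty$, then $\frakm=0$.
\end{lemma}

\begin{proof}
Take a real $Y\in\calY_\mu$ of unit norm, with $\mu\geq1$. Lemma~\ref{lem:dichotomy}, applied to $f_Y$ with $m=\mu+1$, gives $[\calL_1H_\mu Y,H_\mu Y]=0$. This is a polynomial identity in $s$, so we may set $s=1$. The terms involving $A$ are then imaginary.

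Write $F=e^rH_\mu^2=\sum F_nr^n$, and let $\rho^3V_1(\omega)$ be the $\rho^3$ term of $V$. After an integration by parts, the real part of the identity is
\[
\tfrac12\frakm F_0+F_2\int V_1Y^2\dd\omega=0.
\]
The function $F$ is the square of a solution of $y''=(\frac14+\mu(\mu+1)r^{-2})y$. The third-order equation satisfied by such squares gives
\[
(n-1)(n+2\mu)(n-2\mu-2)F_n=(n-2)F_{n-2}.
\]
Since $F_{-2\mu}=1$, we obtain $F_0\neq0$ and $F_2=0$.
\end{proof}

\section{Lemma relating the first two Born terms}\label{sec:Born}

In this section and the next, assume that $\kappa=\infty$ and that $P-\square$ does not have Schwartz coefficients. Then $\frakm=0$, and
\begin{equation}
P\sim\square+\sum_{j\geq w}Q_j,\qquad Q_w\neq0.
\end{equation}
Here $Q_j$ is formed from the terms of $h,A,V$ which are homogeneous of degrees $-j$, $-j-1$, $-j-2$, respectively. We call $j$ its \emph{weight}. Admissibility implies that $w\geq1$ and $w\geq(d-3)/2$. Each $Q_j$ is formally self-adjoint on $\bbR\times(\bbR^d\setminus\{0\})$. We will only need $Q_j$ in $r\geq1$, so we cut off its coefficients smoothly near the origin and work on all of $\bbR^{1+d}$.

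For $a\in\calP_m$ and $F\in\Cc(\bbR)$, let
\begin{equation}
a[F]=r^{-(d-1)/2}a(-2\partial_t,\rho,\omega)F(t-r).
\end{equation}
Then $r^2\square(a[F])=(\calL_0a)[F]$, and $r^2Q_j(a[F])=(\calL_ja)[F]$ in $r\geq1$. Set
\[
\Omega^-=\{t-r<-1\},\qquad\Omega^+=\{t+r>1\},\qquad\Omega=\Omega^-\cap\Omega^+=\{r>1+|t|\}.
\]
The set $\Omega^-$ contains its causal past, and $\Omega^+$ contains its causal future. Let $\calO$ be the span of the outgoing multipole waves $(H_\mu Y)[F]$ with $\operatorname{supp}F\subset(-\infty,-1)$. Let $\calI$ be its image under $t\mapsto-t$. Elements of $\calO$ are supported in $\Omega^-$, and elements of $\calI$ in $\Omega^+$.

Write $(\cdot,\cdot)$ for the inner product of $L^2(\bbR^{1+d})$, and $G$ for the advanced inverse of $\square$. The energy estimate shows that $\partial_tG:L^1_tL^2_x\to L^\infty_tL^2_x$ is bounded. The coefficients of $Q_w$ are $O(r^{-2})$, so $Q_w$ maps both $\calO$ and $\calI$ into $L^1_tL^2_x$.

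\begin{lemma}\label{lem:Born}
For all $u\in\calO$ and $\psi\in\calI$,
\begin{equation}\label{eq:Born}
(Q_{2w}\partial_tu,\psi)=(\partial_tGQ_wu,Q_w\psi).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $u=(H_\mu Y)[F]$. Let $a$ be the amplitude of $f_Y$, and set $u_n=a_{\mu+n}[F]$. Then $u_0=u$, and $u_n\in\calO$ for $n<w$. By \eqref{eq:recursion},
\begin{equation}\label{eq:progressing}
\square u_n+\sum_{j=w}^nQ_ju_{n-j}=0\quad\text{in }\Omega^+.
\end{equation}
The supports of $u_n$ and $\psi$ meet in a compact subset of $\Omega$. Hence $(\square u_n,\psi)=0$, and so $\sum_j(Q_ju_{n-j},\psi)=0$. Taking $n=w,\dots,2w-1$ in turn gives
\begin{equation}\label{eq:firstorder}
(Q_jv,\psi)=0\quad\text{for all }j<2w,\ v\in\calO,\ \psi\in\calI.
\end{equation}
Now take $n=2w$, with $F'$ in place of $F$. This gives
\[
(Q_{2w}\partial_tu,\psi)=-(\partial_tu_w,Q_w\psi).
\]
It remains to show that $u_w$ may be replaced here by $-GQ_wu$.

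If $a[F]$ has leading term $r^{-(d-1)/2}K(t-r,\omega)$, then its energy tends to $2\|\partial_tK\|^2_{L^2}$ as $t\to\infty$. For $(H_{\mu'}Y')[\tilde F]$, the function $\partial_tK$ is a nonzero multiple of $\tilde F^{(\mu'+1)}Y'$. These functions span a dense subspace of $L^2((-\infty,-1)\times\bbS^{d-1})$, because no nonzero polynomial is square integrable on a half-line. So, given $\delta>0$, there is $v\in\calO$ with
\[
\lim_{t\to\infty}\|\nabla_{t,x}(u_w-v)(t)\|_{L^2}<\delta.
\]
Let $z=u_w-v+GQ_wu$. By \eqref{eq:progressing}, $\square z=0$ in $\Omega^+$. The energy of $GQ_wu$ tends to zero as $t\to\infty$. The energy of $z$ on the time slices of $\Omega^+$ is nondecreasing in $t$, so the $L^2$ norm of $\partial_tz$ on each slice is at most $\delta$. Since $Q_w\psi$ is supported in $\Omega^+$,
\[
|(\partial_tz,Q_w\psi)|\leq\delta\|Q_w\psi\|_{L^1_tL^2_x}.
\]
By \eqref{eq:firstorder}, $v$ contributes nothing to the left side. Letting $\delta\to0$ completes the proof.
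\end{proof}

The identity can be rewritten using plane waves, as in the Lax--Phillips theory \cite{LP}. Let $Y_\pm$ be spherical harmonics. Let $F_-\in\Cc((-\infty,-1))$ and $F_+\in\Cc((1,\infty))$ be derivatives, of sufficiently high order, of nonzero nonnegative bump functions. Set
\begin{equation}\label{eq:U}
U_\pm(t,x)=\int_{\bbS^{d-1}}F_\pm(t-\theta\cdot x)Y_\pm(\theta)\dd\theta.
\end{equation}
By the Funk--Hecke formula, $U_\pm=Y_\pm(\omega)\int_{-1}^1F_\pm(t-ry)p_\pm(y)\dd y$, where $p_\pm$ is a polynomial because $d$ is odd. Repeated integration by parts leaves only boundary terms. These are an outgoing and an incoming multipole wave.

Thus $U_-$ is supported in $\Omega^-$ and agrees in $\Omega^+$ with an element of $\calO$. Likewise, $U_+$ is supported in $\Omega^+$ and agrees in $\Omega^-$ with an element of $\calI$. For functions with these supports, finite speed of propagation shows that both sides of \eqref{eq:Born} depend only on the restrictions to $\Omega$. Therefore
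\begin{equation}\label{eq:BornU}
(Q_{2w}\partial_tU_-,U_+)=(\partial_tGQ_wU_-,Q_wU_+).
\end{equation}

\section{Lemma extracting a ray transform at grazing angles}\label{sec:grazing}

Let $\zeta_\theta=(1,-\theta)$ be the differential of $t-\theta\cdot x$. Write
\begin{equation}
Q_wF(t-\theta\cdot x)=\sum_{i=0}^nq_i(x,\theta)F^{(i)}(t-\theta\cdot x),
\end{equation}
where $n\in\{0,1,2\}$ is the order of $Q_w$. The function $q_i$ is polynomial in $\theta$ and, for $r\geq1$, homogeneous in $x$ of degree $i-w-2\leq-(d+1)/2$. In terms of the coefficients of $Q_w$,
\begin{equation}\label{eq:qn}
q_n=-h(\zeta_\theta,\zeta_\theta),\qquad q_n=-2iA(\zeta_\theta),\qquad q_n=V
\end{equation}
when $n=2,1,0$, respectively. The goal of this section is the following.

\begin{lemma}\label{lem:rayvanishes}
$\int_\bbR q_n(x+z\theta,\theta)\dd z=0$ whenever the line $x+\bbR\theta$ misses the origin. Here $q_n$ is extended homogeneously to $\bbR^d\setminus\{0\}$.
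\end{lemma}

We first compute the second Born term between two plane waves. Given directions $\theta\neq\pm\theta'$, choose orthonormal coordinates $x=(x_1,x_2,x'')$ such that
\begin{equation}
\theta=\varepsilon e_1+ce_2,\qquad\theta'=-\varepsilon e_1+ce_2,\qquad 0<\varepsilon<1,\quad c=\sqrt{1-\varepsilon^2}.
\end{equation}
Let $\Phi(\tau)=\int F_-(t-\tau)\overline{F_+(t)}\dd t$. It is supported in $\tau>2$. For $p,q\in\Cc(\bbR^d)$, we have
\begin{align}
\big(pF_-(t-\theta\cdot x),F_+(t-\theta'\cdot x)\big)&=\int\Phi(\tau)\,\frac1{2\varepsilon}\Big(\int_{x_1=\tau/2\varepsilon}p\Big)\dd\tau,\label{eq:kernel1}\\
\big(G(pF_-(t-\theta\cdot x)),qF_+(t-\theta'\cdot x)\big)&=\int\Phi(\tau)\,I[p,q]\Big(\frac{\tau}{2\varepsilon}\Big)\dd\tau.\label{eq:kernel2}
\end{align}
Here $I[p,q](\varrho)$ is the integral of $p(x)\overline{q(y)}$ against the forward fundamental solution of $\square$, evaluated at time $\theta\cdot x-\theta'\cdot y-2\varepsilon\varrho$ and position $x-y$. In either formula, a derivative on $F_-$ becomes $\partial_\tau$ on the kernel, and a derivative on $F_+$ becomes $-\partial_\tau$.

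Put $\tilde x=x_1-\varrho$, $\tilde y=y_1-\varrho$, and $Z=x_2-y_2$. The time just mentioned is $t_0=\varepsilon(\tilde x+\tilde y)+cZ$. Let
\begin{equation}\label{eq:S}
S=t_0^2-Z^2-(x_1-y_1)^2=4\tilde x\tilde y-\big(\varepsilon Z-c(\tilde x+\tilde y)\big)^2.
\end{equation}
Where $S>0$, we have $t_0>0$ if and only if $\tilde x,\tilde y>0$. The Fourier transform in $x''$ turns $\square$ into a Klein--Gordon operator on $\bbR^{1+2}$. Its explicit fundamental solution gives
\begin{equation}\label{eq:I}
I[p,q](\varrho)=\int_{\substack{x_1,y_1>\varrho\\ S>0}}
\frac{\big\langle\cos(\sqrt S\,|D''|)\,p(x_1,x_2,\cdot),\,q(y_1,y_2,\cdot)\big\rangle_{L^2(\bbR^{d-2})}}{2\pi\sqrt S}\dd x_1\dd y_1\dd x_2\dd y_2.
\end{equation}
Set $J[p,q]=I[\partial_1p,q]+I[p,\partial_1q]$. For compactly supported $p,q$, this is $\partial_\varrho I[p,q]$.

\begin{lemma}\label{lem:limit}
Let $p,q$ be symbols of order $-(d+1)/2$, and let $\varrho\geq1$. The integrals defining $J[p,q](\varrho)$ converge absolutely and are $O(1/\varrho)$, uniformly in $\varepsilon$ and for $p,q$ in bounded sets of symbols. Moreover,
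\begin{equation}\label{eq:limit}
\lim_{\varepsilon\to0}\operatorname{Re}J[p,p](1)=-\frac14\int_{\bbR^{d-2}}\Big|\int_\bbR p(1,x_2,x'')\dd x_2\Big|^2\dd x''.
\end{equation}
\end{lemma}

\begin{proof}
In each of the two integrals defining $J$, the numerator in \eqref{eq:I} is bounded by a constant times
\[
(x_1+|x_2|)^{-\gamma}(y_1+|y_2|)^{-\gamma'},\qquad\{\gamma,\gamma'\}=\{3/2,5/2\}.
\]
Let $\bar x=(x_1+y_1)/2$. We split the domain in two.

\emph{The region $|x_1-y_1|\leq\bar x$.} The quantity $\Delta=t_0^2-Z^2$ depends only on $\bar x$ and $Z$. Substitute $x_1-y_1=\sqrt\Delta\cos\vartheta$, with $0<\vartheta<\pi$. Then
\[
S^{-1/2}\dd x_1\dd y_1=\mathrm{d}\bar x\dd\vartheta.
\]
The new integrand is dominated by $(\bar x+|x_2|)^{-\gamma}(\bar x+|y_2|)^{-\gamma'}$, independently of $\varepsilon$. The integral of this bound over $\bar x>\varrho$ is $O(1/\varrho)$.

Fix $\bar x>\varrho$ and $Z\neq0$, and let $\varepsilon\to0$. Then $\Delta\to0$, and the condition $t_0>|Z|$ eventually holds if and only if $Z>0$. By dominated convergence, the contribution of this region to $J[p,p](1)$ tends to
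\[
\frac12\int_1^\infty\iint_{x_2>y_2}\partial_{\bar x}\big\langle p(\bar x,x_2,\cdot),p(\bar x,y_2,\cdot)\big\rangle\dd x_2\dd y_2\dd\bar x.
\]
The real part of this is the right side of \eqref{eq:limit}.

\emph{The region $|x_1-y_1|>\bar x$.} By symmetry, suppose that $x_1>3y_1$. Then $\tilde x>3\tilde y$ and $\tilde x>2x_1/3$. By \eqref{eq:S}, the condition $S>0$ implies
\[
|\varepsilon Z-c(\tilde x+\tilde y)|<\tfrac{\sqrt3}{2}(\tilde x+\tilde y).
\]
If $\varepsilon\leq1/4$, it follows that $Z\gtrsim x_1/\varepsilon$. So, for every $\varepsilon$, at least one of $x_1+|x_2|$ and $y_1+|y_2|$ is $\gtrsim x_1/\varepsilon$. Also, $\int_{S>0}(2\pi\sqrt S)^{-1}\dd Z=1/2\varepsilon$. The contribution of this region is therefore at most a constant times
\[
\frac1\varepsilon\iint_{\varrho<y_1<x_1}\Big[\Big(\frac{\varepsilon}{x_1}\Big)^{\gamma}y_1^{1-\gamma'}+\Big(\frac{\varepsilon}{x_1}\Big)^{\gamma'}x_1^{1-\gamma}\Big]\dd x_1\dd y_1\lesssim\frac{\varepsilon^{1/2}}{\varrho}.\qedhere
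\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rayvanishes}]
Multiply the coefficients of $Q_w$ and $Q_{2w}$ by $\chi(x/\Lambda)$, where $\chi\in\Cc(\bbR^d)$ equals $1$ near the origin. Each side of \eqref{eq:BornU} is the limit of its truncation as $\Lambda\to\infty$, since the truncations of $Q_wU_\pm$ converge in $L^1_tL^2_x$. In the truncated expressions we may insert \eqref{eq:U}, take the integrals in $\theta,\theta'$ outside, and apply \eqref{eq:kernel1} and \eqref{eq:kernel2}. We claim that, in the limit, the two sides take the form
\begin{equation}\label{eq:kernelform}
\iiint\Phi(\tau)\,k_j(\tau,\theta,\theta')\,Y_-(\theta)\overline{Y_+(\theta')}\dd\tau\dd\theta\dd\theta',\qquad j=1,2.
\end{equation}

For the left side, let $\tilde h,\tilde A,\tilde V$ be the coefficients of $Q_{2w}$. Then
\begin{equation}\label{eq:k1}
k_1=\frac{1}{(2\varepsilon)^2}\int_{x_1=\tau/2\varepsilon}\partial_1\Big(\tilde V-\frac{i}{2\varepsilon}\partial_1\tilde A(\zeta_\theta+\zeta_{\theta'})-\frac1{(2\varepsilon)^2}\partial_1^2\tilde h(\zeta_\theta,\zeta_{\theta'})\Big).
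\end{equation}
The integrand has degree $-2w-3\leq-d$, so the integral converges. For $\tau\in\operatorname{supp}\Phi$, the truncated kernels are $O(\varepsilon^{2w-d})$, uniformly in $\Lambda$. This bound is integrable in $(\theta,\theta')$ because $w\geq1$. For the right side,
\begin{equation}\label{eq:k2}
k_2=\frac1{2\varepsilon}\sum_{i,i'=0}^n(-1)^{i'}\partial_\tau^{i+i'}\Big(J[q_i(\cdot,\theta),q_{i'}(\cdot,\theta')]\Big(\frac{\tau}{2\varepsilon}\Big)\Big).
\end{equation}
Here we move the $\tau$-derivatives to $\Phi$ and use the bound $\varepsilon^{-1}J(\tau/2\varepsilon)=O(1/\tau)$ from Lemma~\ref{lem:limit}. In both cases, dominated convergence proves the claim.

By scaling, $J[q_i,q_{i'}]$ is homogeneous in $\varrho$ of degree $d+i+i'-2w-4\leq-1$. So, $k_1$ and $k_2$ are both homogeneous in $\tau$ of degree $-N$, where $N=2w+4-d\geq1$. Since $\pm\Phi$ is a derivative of a nonzero nonnegative function, $\int\Phi(\tau)\tau^{-N}\dd\tau\neq0$. The harmonics $Y_\pm$ are arbitrary, so the equality of the two expressions \eqref{eq:kernelform} implies that $k_1=k_2$ for almost every $(\theta,\theta')$.

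By homogeneity, we may evaluate this identity at $\tau=2\varepsilon$. Multiply it by $2\varepsilon$, take real parts, and add the same identity with $-e_2$ in place of $e_2$. The term involving $\tilde A$ is imaginary, and
\[
\tilde h(\zeta_\theta,\zeta_{\theta'})=\tilde h^{00}-2c\tilde h^{02}+(1-\varepsilon^2)\tilde h^{22}-\varepsilon^2\tilde h^{11}.
\]
The term involving $c$ cancels in the sum. So, the left side is exactly $C_3\varepsilon^{-3}+C_1\varepsilon^{-1}$, with constants depending only on $e_1,e_2$.

On the right side, the term with indices $(i,i')$ is $O(\varepsilon^{-i-i'})$. In the term $i=i'=n$, the derivatives fall on a negative power of $\varrho$ and produce a nonzero factor. Using \eqref{eq:limit}, we obtain
\begin{equation}\label{eq:parity}
C_3\varepsilon^{-3}+C_1\varepsilon^{-1}=\varepsilon^{-2n}\Big(C\sum_\pm\int\Big|\int q_n\big((1,x_2,x''),\pm e_2\big)\dd x_2\Big|^2\dd x''+o(1)\Big),
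\end{equation}
where $C\neq0$. For almost every frame $(e_1,e_2)$, this holds along a sequence $\varepsilon\to0$. A sum of odd powers of $\varepsilon$ cannot be asymptotic to a nonzero multiple of an even power. Hence the integrals in \eqref{eq:parity} vanish. By continuity, the conclusion holds for every line at distance $1$ from the origin. Homogeneity gives the remaining lines.
\end{proof}

\section{Main proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is clear that (I) implies (II).

Assume (II). By Lemma~\ref{lem:mass}, $\frakm=0$. If $P-\square$ does not have Schwartz coefficients, let $Q_w$ be its leading term. Apply Lemma~\ref{lem:rayvanishes} to both orientations of each line, which separates the parts of \eqref{eq:qn} that are even and odd in $\theta$. Lemma~\ref{lem:ray} then gives the following.
\begin{itemize}
\item Suppose $n=2$. The tensor $h^{jk}+h^{00}\delta^{jk}$ and the one-form $h^{0j}$ have vanishing ray transforms. So, with $\eta=\operatorname{diag}(-1,1,\dots,1)$,
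\[
h^{\mu\nu}=-\partial^\mu\xi^\nu-\partial^\nu\xi^\mu-h^{00}\eta^{\mu\nu}
\]
for real functions $\xi^\mu(x)$ homogeneous of degree $1-w$. Let $T$ be the gauge transformation given by these $\xi^\mu$ and by $\beta=1+\frac12(h^{00}+\operatorname{div}\xi)$. Passing to $T^*PT$ changes $h^{\mu\nu}$, at weight $w$, by
\[
\partial^\mu\xi^\nu+\partial^\nu\xi^\mu+(2(\beta-1)-\operatorname{div}\xi)\eta^{\mu\nu}=-h^{\mu\nu}.
\]
All changes have weight at least $w\geq(d+1)/2$, so $T^*PT$ is admissible. Its term of weight $w$ has order at most $1$.
\item Suppose $n=1$. Then $A^0=0$ and $A^j=\partial_j\varphi$, with $\varphi$ real and homogeneous of degree $-w$. Let $T=e^{-i\varphi}$. The operator $T^*PT$ is admissible, and its term of weight $w$ has order $0$ or vanishes.
\item Suppose $n=0$. Then $Q_w=0$, which is a contradiction.
\end{itemize}
Condition (II) is gauge invariant. So, after at most two gauge transformations, the term of weight $w$ vanishes and we may pass to the next weight.

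The transformations used at weight $w$ have $\xi^\mu=O(\rho^{w-1})$ and $\beta-1=O(\rho^w)$. The Taylor series at $\rho=0$ of their successive compositions therefore stabilize. Borel's lemma provides a gauge transformation with the limiting Taylor series, and (III) follows.

Now assume (III). By gauge invariance, we may suppose that $P-\square$ has Schwartz coefficients. Then $b_m=0$ for all $m$, and Lemma~\ref{lem:dichotomy} shows that each $a_m$ is a polynomial in $s,\rho,\log\sigma$. Thus, every coefficient in the expansion of $e^{-i\sigma r}R(\sigma)f$ at zf is $O(r^{-(d-1)/2})$.

The coefficient of a logarithmic term of lowest order in $\sigma$ would be a decaying solution of $P(0)v=0$. So, there are no logarithmic terms. The coefficients $v_k$ of the resulting power series satisfy equations which express $P(0)v_k$ in terms of $f$, $v_{k-1}$, and $v_{k-2}$. Since the $v_k$ decay, these equations determine them uniquely. The same reasoning applies as $\sigma\to0^-$ and yields the same series. This proves (I).
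\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
Take the forcing $\phi(t)f(x)$, where $\int\phi\neq0$. The Fourier--Laplace transform of the solution is holomorphic in $\operatorname{Im}\sigma>0$ and smooth down to the real axis, with values in $L^2_{\mathrm{loc}}$. By the limiting absorption principle, its boundary value is $\hat\phi(\sigma)R(\sigma)f$. Hence $\kappa=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schr}]
We must see what (III) says in this case. All equalities are modulo Schwartz terms. Comparing principal symbols shows that, after a spatial change of coordinates, $-(\mathrm{d}t-\mathrm{d}\xi^0)^2+g$ is conformal to the Minkowski metric, for some function $\xi^0(x)$. The coefficient of $\mathrm{d}t^2$ shows that the conformal factor is $1$. The cross terms show that $\mathrm{d}\xi^0=0$. So $g$ is Euclidean. Finally, $\bar\beta(\square+V)\beta=\square$ forces $|\beta|=1$, $\mathrm{d}\beta=0$, and $V=0$. The converse is immediate.
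\end{proof}

\begin{remark*}
Lemma~\ref{lem:rayvanishes} uses the expansion of each $f_Y$ at tf only through relative order $2w$. In this sense, cancellations can at most double the order at which a tail first appears. This agrees with the rate $t^{-(3d-5)}=t^{-(d-1)-2w}$ on higher-dimensional Schwarzschild spacetimes \cite{BCR,LO}, for which $w=d-2$.
\end{remark*}

\section{A fully worked-out case (potentials on $\bbR^3$)}\label{sec:R3}

We now prove Theorem~\ref{thm:sharp}. Let $w=\alpha-2$ and
\[
V\sim\sum_{j\geq w}\rho^{j+2}V_j(\omega),\qquad V_w\neq0.
\]
Then $\calL_j=\rho^jV_j$ for $j\geq1$, and $\calY_\mu$ consists of the spherical harmonics of degree $\mu$. The inequality to be proven is $w+1\leq\kappa\leq2w+3$.

\subsection{The lower bound on $\kappa$}

Suppose $\kappa<\infty$, and let $\sigma^\kappa(\log\sigma)^pv$ be a nonzero logarithmic term of $R(\sigma)f$. Then $Hv=0$, so $v$ does not decay. Its leading term at infinity is therefore a harmonic polynomial, say of degree $\mu$. By \eqref{eq:corner}, there is $Y\in\calY_\mu$ such that
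\begin{equation}\label{eq:growth}
a_m^Y\text{ contains a positive power of }r,\qquad\text{where }m+\mu=\kappa-1.
\end{equation}
If $m<w$, then $b_m=0$, and Lemma~\ref{lem:dichotomy} excludes this. So $\kappa\geq w+1$.

\subsection{The upper bound on $\kappa$}

Suppose, for a contradiction, that $\kappa\geq2w+4$. By Lemma~\ref{lem:dichotomy},
\begin{equation}\label{eq:vanish}
[b_m,H_\mu Y]=0\quad\text{whenever }b_m\in\calP_m,\ Y\in\calY_\mu,\ m+\mu\leq2w+2.
\end{equation}
We first claim that, for $Y\in\calY_\ell$ and $Y'\in\calY_{\ell'}$,
\begin{equation}\label{eq:linear}
[\rho^jV_jH_\ell Y,H_{\ell'}Y']=0\quad\text{if }w\leq j<2w\text{ and }j+\ell+\ell'\leq2w+2.
\end{equation}
Use the forcing $f_Y$, for which $a_m$ is free when $m<\ell+w$. Apply \eqref{eq:vanish} to $b_{\ell+j}$ and $Y'$. The terms $\calL_ia_{\ell+j-i}$ with $i<j$ contribute nothing, by induction on $j$. The term with $i=j$ gives the claim.

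Now take $\ell\in\{0,1\}$. Then $2(\ell+w)+1<\kappa$, so $a_{\ell+w}\in\calP_{\ell+w}$. It solves
\begin{equation}\label{eq:firstcorrection}
\calL_0a_{\ell+w}=-g_Y,\qquad g_Y=\rho^wV_wH_\ell Y.
\end{equation}
This restricts the harmonics of $V_w$.
\begin{itemize}
\item Take $Y=1$, and project \eqref{eq:firstcorrection} to $\calY_k$ with $k\leq w$. Using \eqref{eq:triangular}, compare the coefficients of $\rho^k,\dots,\rho^w$ in turn. This shows that $V_w$ has no component in $\calY_k$.
\item Take $Y=\omega_i$. The coefficient of $\rho^{w+1}$ shows that $\omega_iV_w$ has no component in $\calY_{w+1}$. Since $V_w$ has none in $\calY_w$, that component is a nonzero multiple of $\partial_ip$, where $p$ is the harmonic polynomial extending the $\calY_{w+2}$ part of $V_w$. Hence $p=0$.
\end{itemize}
Let $v_k$ be the squared norm of the $\calY_k$ component of $V_w$. We have shown that $v_k=0$ unless $k=w+1$ or $k\geq w+3$.

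Next, $b_{\ell+2w}\in\calP_{\ell+2w}$. Apply \eqref{eq:vanish} to it and $Y$. By \eqref{eq:linear}, the intermediate weights drop out, leaving
\begin{equation}\label{eq:second}
[\rho^{2w}V_{2w}H_\ell Y,H_\ell Y]=[\calL_0^{-1}g_Y,g_Y].
\end{equation}
Since $\calL_0$ is symmetric, the right side does not depend on the choice of polynomial preimage.

Set $s=1$. For radial polynomials, omit the angular integral in \eqref{eq:pairing}, so that $[\rho^p,\rho^q]=1/(p+q+1)!$. Write $\calL^{(k)}$ for $\calL_0$ with $L$ replaced by $k(k+1)$, and define
\begin{equation}\label{eq:CB}
C_{p,q}(k)=[(\calL^{(k)})^{-1}\rho^p,\rho^q],\qquad
B(k)=[(\calL^{(k)})^{-1}(\rho^wH_1),\rho^wH_1].
\end{equation}
We use $C_{p,q}(k)$ only when $p,q<k$.

Let $\Pi_k$ be the projection onto $\calY_k$. The operator $\sum_i\omega_i\Pi_{k'}\omega_i$ commutes with rotations. By the recurrence for Legendre polynomials, it acts on $\calY_k$ as $(k+1)/(2k+1)$ if $k'=k+1$, as $k/(2k+1)$ if $k'=k-1$, and as zero otherwise. So, \eqref{eq:second} for $Y=1$, and its sum over $Y=\omega_1,\omega_2,\omega_3$, read
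\begin{align*}
\frac{1}{(2w+1)!}\int V_{2w}\dd\omega&=\sum_kv_kC_{w,w}(k),\\
\frac{2w-1}{4(2w+3)}\cdot\frac{1}{(2w+1)!}\int V_{2w}\dd\omega&=\sum_kv_k\frac{(k+1)B(k+1)+kB(k-1)}{2k+1}.
\end{align*}
Eliminating $V_{2w}$ gives $\sum_kv_k\Gamma(k)=0$, where
\begin{equation}\label{eq:Gamma}
\Gamma(k)=\frac{(k+1)B(k+1)+kB(k-1)}{2k+1}-\frac{2w-1}{4(2w+3)}C_{w,w}(k).
\end{equation}
Lemma~\ref{lem:positive} says that $\Gamma(k)>0$ for $k=w+1$ and for $k\geq w+3$. Thus $V_w=0$, which is the desired contradiction.

\subsection{Sharpness}

Let $V_w$ be a nonzero real spherical harmonic of even degree $k>3w+2$. Let $V_{2w}$ and $V_{2w+1}$ be real constants, to be chosen, and let the other $V_j$ vanish. If $V$ is cut off to a sufficiently large radius, then $|V|\leq1/8r^2$. Hardy's inequality then shows that $H\geq0$ and that there is no bound state or resonance at zero energy.

We choose the constants so that $\kappa=2w+3$. Suppose instead that $\kappa\leq2w+2$, and take $(m,\mu,Y)$ as in \eqref{eq:growth}. Then $m+\mu\leq2w+1$. By Lemma~\ref{lem:dichotomy}, we get a contradiction once we show that $b_m^Y$ is a polynomial with $[b_m,H_\mu Y]=0$. All degrees involved are less than $\kappa$, so case (i) of that lemma never introduces $\log\sigma$.

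In degrees $m'<2w$, we have $b_{m'}=-\rho^wV_wa_{m'-w}$ with $a_{m'-w}$ free. It contains only harmonics of degree at least $k-m'+w>m'$. So the pairings vanish, and $a_{m'}$ is a free term plus a uniquely determined polynomial in these high harmonics. This leaves the cases
\[
(m,\mu)=(2w,0),\ (2w,1),\ (2w+1,0).
\]
In each of them $b_m^Y$ is a polynomial. (If $w=1$ and $m=3$, then it involves only the $\calY_k$ component of $a_2$, which is a polynomial since $k>2$.)

Write $a_0=c_0$, and write the free part of $a_1$ as $c_1s$ plus a term odd in $\omega$. The free part of $a_{m-w}$, multiplied by $V_w$, contains only harmonics of degree greater than $1$. Since $V$ is even, the pairing in the case $(2w,1)$ vanishes. For the same reasons, with $s=1$, the pairings in the cases $(2w,0)$ and $(2w+1,0)$ have the forms
\[
c_0R_1\qquad\text{and}\qquad c_1R_1+c_0R_2.
\]
The real numbers $R_1,R_2$ depend only on the $V_j$. The number $R_1$ is a nonconstant affine function of $V_{2w}$ and is independent of $V_{2w+1}$. The number $R_2$ is a nonconstant affine function of $V_{2w+1}$. We choose the constants so that $R_1=R_2=0$, and then $\kappa=2w+3$.

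Now fix $j\in\{w,\dots,2w+1\}$, and add a nonzero constant to $V_j$. The argument above is unchanged for $m<j$, so $\kappa\geq j+1$. If $\kappa>j+1$, use the forcing from Lemma~\ref{lem:multipole} with $a_0=1$. Then $[b_j,1]$ is a nonzero multiple of the added constant, contradicting Lemma~\ref{lem:dichotomy}. So $\kappa=j+1$.

\subsection{The decay rate}

Suppose $H\geq0$. The function $\mathbf{1}_{t>0}H^{-1/2}\sin(tH^{1/2})f$ is the inverse Fourier transform of $R(\sigma)f$. Locally in $x$, the latter is smooth for $\sigma\neq0$, and its $\sigma$-derivatives are integrable at infinity, by the standard high-energy estimates \cite{JK}. The expansions as $t\to\pm\infty$ are therefore obtained term by term from those as $\sigma\to0^\pm$.

The terms of degree $k$ in $\sigma$ give $t^{-k-1}$ times a polynomial in $\log|t|$ on each half-line. Both polynomials vanish only for a multiple of $\sigma^k$. For $p\geq1$, the term $\sigma^k\log^p(\sigma+i0)$ gives zero on $t<0$ and a polynomial of exact degree $p-1$ on $t>0$. Our function vanishes for $t<0$, so its term of degree $k$ is $\sigma^k$ times a polynomial in $\log(\sigma+i0)$. This polynomial is constant for $k<\kappa$, and for some $f$ it is nonconstant for $k=\kappa$. The proof of Theorem~\ref{thm:sharp} is complete.

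\appendix

\section{The ray transform of a homogeneous tensor}\label{sec:ray}

The following is a standard use of the Saint-Venant operator; cf.\ \cite{Sharafutdinov}.

\begin{lemma}\label{lem:ray}
Let $d\geq3$. Let $k$ be a smooth symmetric tensor of rank at most $2$ on $\bbR^d\setminus\{0\}$, with components homogeneous of degree $-p\leq-2$. Suppose that its integral along every line missing the origin vanishes. If the rank is $0$, then $k=0$. Otherwise, $k$ is the symmetrized gradient of a tensor homogeneous of degree $1-p$.
\end{lemma}

\begin{proof}
Restrict $k$ to a $2$-plane missing the origin, with orthonormal coordinates $(y,z)$. According to the rank, consider
\[
\nabla k,\qquad\partial_yk_z-\partial_zk_y,\qquad\partial_y^2k_{zz}-2\partial_y\partial_zk_{yz}+\partial_z^2k_{yy}.
\]
These are $O(r^{-3})$, hence integrable on the plane, and the last two are unchanged by rotations of the coordinates. Their integrals in $z$ are $y$-derivatives of the ray transform of $k$. So their Radon transforms on the plane vanish, and hence so do they.

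At any given point, the planes missing the origin are dense among all $2$-planes. In rank $0$, we conclude that $k=0$. In rank $1$, the form $k$ is closed, and it is the differential of $(1-p)^{-1}x^jk_j$.

In rank $2$, the linearized curvature tensor of $k$ has zero sectional curvatures, so it vanishes. Since $\bbR^d\setminus\{0\}$ is simply connected, $k$ is the symmetrized gradient of some $\xi$. By homogeneity, $(x\cdot\partial_x+p-1)\xi$ is a Killing field. The operator $x\cdot\partial_x+p-1$ is invertible on Killing fields, so subtracting one from $\xi$ makes $\xi$ homogeneous.
\end{proof}

\section{The inequality omitted from \S\ref{sec:R3}}\label{sec:positivity}

\begin{lemma}\label{lem:positive}
Let $w\geq1$. The number $\Gamma(k)$ in \eqref{eq:Gamma} is positive for $k=w+1$ and for $k\geq w+3$.
\end{lemma}

\begin{proof}
Write $n=w+1\geq2$, $\lambda=k(k+1)$, and $p^{\underline j}=p(p-1)\cdots(p-j+1)$. By \eqref{eq:triangular},
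\begin{equation}\label{eq:Crec}
(\lambda-p(p+1))C_{p,q}+pC_{p-1,q}=\frac1{(p+q+1)!}.
\end{equation}
The solution of this recurrence is
\begin{equation}\label{eq:Cformula}
C_{p,q}(k)=\frac{1}{(p+q+1)!}\sum_{j=0}^{\min\{p,q\}}(-1)^j\pi_j(k)\,p^{\underline j}q^{\underline j},\qquad\pi_j(k)=\frac{(k-j-1)!}{(k+j+1)!}.
\end{equation}
Indeed, $(\lambda-j(j+1))\pi_j=\pi_{j-1}$, with $\pi_{-1}=1$. Substituting \eqref{eq:Cformula} into \eqref{eq:Crec} multiplies the $j$th term by $\lambda-j(j+1)+(p-j)(q-j)$, and the sum telescopes. For $k\geq n+1$, we also have
\begin{equation}\label{eq:BC}
B=C_{n,n}-C_{n,n-1}+\tfrac14C_{n-1,n-1}.
\end{equation}

\emph{The case $k=n$.} Since $\calL^{(n-1)}\rho^n=-2n\rho^wH_1$,
\[
(2n+1)!\,B(n-1)=\frac{2n-1}{4n}.
\]
For any $k$, we have $\calL^{(k)}\rho^k=k\rho^{k-1}$, so $C_{k-1,q}(k)=1/(k\,(k+q+1)!)$ when $q<k$. Together with \eqref{eq:Crec} and \eqref{eq:BC}, this gives
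\[
C_{w,w}(n)=\frac1{n\,(2n)!},\qquad(2n+1)!\,B(n+1)=\frac{2n-1}{4n}-\frac{2n+1}{2(n+1)^2}.
\]
Therefore $(2n+1)!\,\Gamma(n)=1/(2n(n+1))>0$.

\emph{The case $k\geq n+2$.} By \eqref{eq:Cformula} and \eqref{eq:BC},
\[
(2n+1)!\,B=\sum_{j=0}^n(-1)^j\pi_j\,(n^{\underline j})^2\Big(1+\frac{2n+1}{2n}(n-j)(n-j-2)\Big).
\]
A direct computation gives
\[
\frac{(k+1)\pi_j(k+1)+k\pi_j(k-1)}{2k+1}=\pi_j(k)+2(j+1)^2\pi_{j+1}(k).
\]
Substituting these into \eqref{eq:Gamma}, we find
\begin{equation}\label{eq:GammaSum}
\frac{n\,(2n+1)!}{(n!)^2}\Gamma(k)=\sum_{j=0}^{n+1}t_jM(j),\qquad t_j=\frac{(-1)^j\pi_j(k)}{((n+1-j)!)^2},
\end{equation}
where
\[
M(j)=-j(n+1-j)^2(2n-2j-1)-j^2\big((2n+1)(n-j)^2-1\big).
\]
Let $K_i=(-1)^i\sum_jt_jj^{\underline i}$. Expanding $M$ in falling factorials shows that \eqref{eq:GammaSum} equals
\begin{equation}\label{eq:Ksum}
(4n^3-6n^2)K_1-(2n^3-17n^2+20n+1)K_2-(4n^2-16n+3)K_3-(2n-1)K_4.
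\end{equation}

It remains to compare the $K_i$. For any polynomial $\phi$ with $\phi(0)=0$, the sum
\[
\sum_{j=0}^{n+1}t_j\big[\phi(j)(\lambda-j(j+1))+\phi(j+1)(n+1-j)^2\big]
\]
telescopes to zero. Take $\phi(j)=j^{\underline i}$ with $1\leq i\leq n+1$, and put $l=n+1-i$. This yields
\begin{equation}\label{eq:Krec}
i(l+1)^2K_{i-1}=E_iK_i+(2n+3-i)K_{i+1},\qquad E_i=\lambda+l^2-2il-i^2-2i.
\end{equation}
Since $\lambda\geq(i+l+1)(i+l+2)$,
\[
E_i\geq2l^2+3l+i+2\geq\tfrac32(l+1)^2.
\]
Now $K_{n+1}>0$, and $K_i=0$ for $i>n+1$. Downward induction in \eqref{eq:Krec} shows that $K_i>0$ for $i\leq n+1$, and then that $K_i\leq\frac{2i}{3}K_{i-1}$. Finally, \eqref{eq:Ksum} can be rewritten as
\begin{multline*}
2n^2K_1+(5n^2-4n-1)K_2+2nK_3\\
+2n^2(n-2)(2K_1-K_2)+4n(n-2)(2K_2-K_3)+(2n-1)(3K_3-K_4).
\end{multline*}
Every term is nonnegative, and the first is positive.
\end{proof}

\section{Index of notation}\label{sec:notation}

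\begin{itemize}
\item $\rho=1/r$, $\omega=x/r$, and $s=2i\sigma$.
\item $\kappa$ is the order of the first logarithm; see \eqref{eq:kappa}.
\item $a$ is the amplitude \eqref{eq:amplitude}, $a_m$ is its term of degree $m$ at tf, and $b_m=\calL_0a_m$.
\item $\calP_m$, $\calY_\mu$, $H_\mu$, and the residue pairing $[\cdot,\cdot]$ are defined in \S\ref{sec:tf}.
\item $Q_j$ is the term of weight $j$ in $P-\square$, and $w$ is the least weight present.
\item $\calO$ and $\calI$ are spaces of outgoing and incoming multipole waves, and $G$ is the advanced inverse of $\square$; see \S\ref{sec:Born}.
\end{itemize}

\end{document}
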